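\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\renewcommand{\epsilon}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\TW}{\operatorname{Tw}\mathcal W}
\newcommand{\Fl}{\operatorname{Fl}}
\newcommand{\ff}{\mathbf f}
\newcommand{\fg}{\mathbf g}
\newcommand{\loc}[1]{\langle #1\rangle}

\begin{document}

\title{Localization and flexibilization without stabilization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lazarev, Sylvan and Tanaka proved that $P$-flexibilization is homotopy invariant and idempotent up to stabilization and subcritical handles. We remove both qualifications. In every dimension $2n\ge 8$, we show that $P$-flexibilization is a well-defined idempotent operation on Weinstein homotopy types of domains, and that it produces the largest $P$-flexible subdomain. For $2n\ge10$ this applies to the domains of Lazarev and Sylvan. For $2n=8$ the existence of prime-localized subdomains is also new.
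\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In this paper we study $P$-flexibilization in a fixed dimension. For a finite set of primes $P$, this operation modifies the critical handles of a Weinstein domain so as to invert $P$ in its wrapped Fukaya category. The main result of Lazarev, Sylvan and Tanaka \cite{LST} is that it is an idempotent localization of their critical Weinstein $\infty$-category, in which one may multiply by $T^*D^k$ and attach or remove subcritical handles. We prove that homotopy invariance and idempotency hold without either operation.

We write $X\simeq X'$ if two Weinstein domains become Weinstein homotopic after a diffeomorphism. Their completions are then exact symplectomorphic.

\subsection{Background and motivation}

\subsubsection{Flexibilization}
For a Weinstein domain $X^{2n}$ with $n\ge3$, Cieliebak and Eliashberg \cite{CE} construct a flexible structure $X_{flex}$ on the same manifold. It does not depend on the handle presentation of $X$, its wrapped Fukaya category vanishes, and $(X_{flex})_{flex}\simeq X_{flex}$. The first and third statements rest on Murphy's h-principle \cite{Mur}, and neither involves a change of dimension.

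\subsubsection{Inverting primes}
Abouzaid and Seidel \cite{AS} showed how to kill symplectic cohomology at prescribed primes when $n\ge6$. They used Lagrangian disks $D_U\subset T^*D^n$ associated to domains $U\subset S^{n-1}$. Write $D_p$ for this disk when $U$ is a neighborhood of a $p$-Moore space, which requires $n\ge5$. Lazarev and Sylvan \cite{LS} carve out the disks $D_p$, $p\in P$, near every co-core of $X$. The result is denoted $X[P^{-1}]$ in \cite{LST}. They then attach flexible handles to restore the diffeomorphism type, and obtain a subdomain with category $\TW(X)[1/P]$. Explicit fronts for its handles were found in \cite{DLMW}.

This construction starts from a handle presentation. The results of \cite[Theorems 1.2, 1.3 and Corollary 1.5]{LST} show that it is independent of the presentation, and idempotent, up to stabilization and subcritical handles. To our knowledge these are the best previous results. In a fixed dimension the question is left open in \cite[\S4.2]{LST} even for the two simplest presentations of $T^*S^n$.

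\subsection{$P$-flexibilization is an unstable localization}

\begin{theorem}\label{thm:main}
Let $n\ge4$. To every Weinstein domain $X^{2n}$ and finite set of primes $P$ one can assign a Weinstein structure $X_P$ on the same manifold, in the same almost symplectic class, with the following properties.
\begin{enumerate}
\item[(P1)] \textbf{Homotopy invariance.} If $X\simeq X'$, then $X_P\simeq X'_P$.
\item[(P2)] \textbf{Localization of the Fukaya category.} After a Weinstein homotopy, $X_P$ is a subdomain of $X$, and $\TW(X_P)\simeq\TW(X)[1/P]$.
\item[(P3)] \textbf{Idempotency.} $(X_P)_{P'}\simeq X_{P\cup P'}$. In particular $(X_P)_P\simeq X_P$.
\end{enumerate}
For $n\ge5$ one can take $X_P$ to be the domain of Lazarev and Sylvan, that is, $X[P^{-1}]$ with flexible handles attached.
\end{theorem}

The definition of $X[P^{-1}]$ includes a choice of Weinstein homotopy that makes $D_p$ a co-core. We use the one supplied by Proposition~\ref{prop:AS}.

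There is also a universal property. Write $V\le X$ if, up to $\simeq$ on both sides, $V$ is a Weinstein subdomain of $X$. Call $V$ \emph{$P$-flexible} if $V\simeq V_P$. By (P1) and (P3), this happens exactly when $V\simeq X_P$ for some $X$.

\begin{theorem}\label{thm:universal}
If $V\le X$, then $V_P\le X_P$. Consequently a $P$-flexible domain $V$ satisfies $V\le X$ if and only if $V\le X_P$.
\end{theorem}

Thus, on the preorder of $2n$-dimensional Weinstein domains, $X\mapsto X_P$ is right adjoint to the inclusion of the $P$-flexible domains.

As in \cite{LST}, Moore spaces can be replaced by other finite complexes.

\begin{theorem}\label{thm:general}
Let $n\ge3$, and let $U\subset S^{n-1}$ be a nonempty compact codimension zero submanifold with nonempty connected complement. Let $X_U$ be obtained by carving out $D_U$ near each co-core of $X^{2n}$, and let $X\loc U$ be obtained by making the cobordism $X\setminus X_U$ flexible. Then $X\loc U$ depends only on the Weinstein homotopy type of $X$, and $X\loc U\loc U\simeq X\loc U$. Both statements hold for $X_U$ up to subcritical handles.
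\end{theorem}

The statements about $X_U$ use no h-principle.

\begin{remark}
Our proofs of invariance and idempotency allow a stop with a fixed handle presentation. We do not claim unstable versions of the other results of \cite{LST}, namely the $\infty$-categorical and monoidal structures, invariance under Liouville homotopies, and the case of an arbitrary regular disk. We do not know whether Theorem~\ref{thm:main} holds for $n=3$.
\end{remark}

\subsection{Examples}

\begin{example}
Present $T^*S^n$ with one critical handle or with two, carve out $D_U$ near each co-core, and restore the diffeomorphism type with flexible handles. By Theorem~\ref{thm:general} the two results have symplectomorphic completions. This answers the question of \cite[\S4.2]{LST} for these disks.
\end{example}

\begin{example}
For a closed, simply connected, spin manifold $M^n$, every Weinstein subdomain of $T^*M$ has category either zero or $\TW(T^*M)[1/P]$ for some $P$ \cite[Theorem 1.6]{LS}. Whether all these categories occur is left open there for $n\le4$. By Theorem~\ref{thm:main} they all occur for $n=4$.
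\end{example}

\subsection{Proof outline}

Near a point of an attaching sphere, choose coordinates $(x,y,u)$ on $J^1\R^{n-1}$ in which the sphere is the $1$-jet of a function $f$ whose only critical value is $0$. We create a cancelling pair of handles there, which we call a \emph{ring}, and carve out the new co-core. Over the critical set of $f$, the boundary of this co-core consists of two horizontal disks in $\{y=0\}$. For suitable $f$ the co-core is $D_U$.

The key fact is that the attaching sphere, once it has flowed down through the ring, is disjoint from $\{y=0\}$. A second ring placed underneath can therefore be translated or rescaled freely in the Reeb direction. Translating it away proves idempotency. Rescaling it proves invariance under handle slides.

The idea that a second copy of the disk becomes an unknot after the first is removed comes from \cite[\S6]{LST}, where the room to separate the copies is provided by a factor $T^*D^1$. Here it is provided by the Reeb direction. Our ring is an explicit form of the birth in \cite[\S12.6]{CE}. The use of flexible handles follows \cite{LS}, and the effect of handle slides on co-cores was studied in \cite{Laz2}.

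\subsection*{Outline}
Section~\ref{sec:background} collects background. Section~\ref{sec:model} constructs rings, and Section~\ref{sec:comparison} compares them with the earlier construction. We prove homotopy invariance in Section~\ref{sec:invariance}, and idempotency and the theorems above in Section~\ref{sec:idempotency}.

\section{Weinstein geometry background}\label{sec:background}

Throughout, $n\ge3$ and $m=n-1$. Weinstein structures and homotopies are as in \cite{CE}. \emph{Zeros} and \emph{trajectories} are those of the Liouville vector field, which points upward. Contact embeddings preserve coorientations. We freely insert a long piece of symplectization at a regular level.

We use two local results of \cite{CE}. A Weinstein structure can be homotoped to the standard linear one near a nondegenerate zero (Proposition 12.12). If a cobordism has just two zeros, joined by a single transverse trajectory, they can be cancelled by a homotopy supported near their stable manifolds (Proposition 12.22).

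A domain $X$ may carry a stop, that is, a Weinstein hypersurface in $\partial X$. We fix a handle presentation of the stop and orient the $m$-cells of its skeleton $\Gamma$. Homotopies of $X$ move the stop by contact isotopy. For the theorems in the introduction, take $\Gamma=\emptyset$.

\subsection{Subdomains}

\begin{lemma}\label{lem:lyapunov}
Let $\lambda_t$ be a family of Liouville structures on a compact cobordism, and let $K_t$ be the union of the trajectories defined for all time. Suppose there is a smooth family of generalized Morse functions $\Phi_t$ which are defined and Lyapunov near $K_t$. Then $\lambda_t$ underlies a Weinstein homotopy.
\end{lemma}

\begin{proof}
Fix $t$. Take a cutoff $\chi$ supported in the domain of $\Phi_t$ and equal to $1$ on an open set $N\supset K_t$. The trajectory through a point outside $N$ reaches the boundary in at least one time direction. So there is a function, supported in a flow box disjoint from $K_t$, which is nondecreasing along the flow and has positive derivative at that point. By compactness, a finite sum $\psi$ of such functions has positive derivative outside $N$. For large $A$ the function $\chi\Phi_t+A\psi$ is Lyapunov, and a change in a collar makes it constant on each end. The same $\chi,\psi,A$ work for nearby $t$. Now use a partition of unity in $t$.
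\end{proof}

A \emph{subdomain} $V\subset X$ is a regular sublevel set such that all of $\Gamma$ flows backward into $V$. A \emph{homotopy of pairs} $(X,V)$ is a Weinstein homotopy with a smoothly varying subdomain.

A \emph{marking} is a set of zeros such that no trajectory from a marked zero ends at an unmarked zero or on $\Gamma$. By Smale's rearrangement, some Lyapunov function is positive at the marked zeros and on $\partial X$, is negative at the other zeros, and differs from the given function by a constant near each zero. Its nonpositive locus is a subdomain. These functions form a convex set and persist under small deformations. Hence a Weinstein homotopy with a continuously varying marking gives a homotopy of pairs.

\begin{definition}
Let $\approx$ be the equivalence relation on pairs generated by diffeomorphism, by homotopy of pairs, and by $(X,V)\approx(X,V')$ whenever $V\subset V'$ and the cobordism $V'\setminus V$ is subcritical.
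\end{definition}

\subsection{Flexible completion}

Call two Weinstein structures on a cobordism $E^{2n}$ \emph{formally homotopic} if they agree near $\partial_-E$ and their symplectic forms are homotopic rel $\partial_-E$ through nondegenerate $2$-forms. We use the following results.
\begin{enumerate}
\item[(H1)] Every $E$ is formally homotopic to a flexible $E_{flex}$ \cite[Theorem 13.1]{CE}. To obtain it, one can make each critical attaching sphere loose inside an arbitrarily small ball, without changing its formal class \cite{Mur}.
\item[(H2)] Formally homotopic flexible structures are Weinstein homotopic rel $\partial_-E$ \cite[Theorems 14.3 and 14.5]{CE}.
\item[(H3)] $E$ is Weinstein homotopic to $E_{flex}$ followed by a smoothly trivial Weinstein cobordism. This is \cite[Theorem 1.5]{Laz}, in the form for cobordisms used in \cite{LS}.
\end{enumerate}
If there is a stop, we apply (H1) and (H2) to the complement of a neighborhood of the trajectories through it. This is a cobordism with corners, as in the proof of \cite[Theorem 4.2]{EGL}.

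For a subdomain $V\subset X$, put $\Fl(X,V)=V\cup(X\setminus V)_{flex}$.

\begin{lemma}\label{lem:completion}
Let $V\subset V'\subset X$ be subdomains.
\begin{enumerate}
\item If $V'\setminus V$ is flexible, then $\Fl(X,V)\simeq\Fl(X,V')$.
\item $\Fl(\Fl(X,V'),V)\simeq\Fl(X,V)$.
\item Up to $\simeq$, the domain $\Fl(X,V)$ depends only on the $\approx$-class of $(X,V)$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (1) and (2), both sides are $V$ followed by a flexible cobordism formally homotopic to $X\setminus V$, so (H2) applies. For (3) it remains to consider a homotopy of pairs. By Gray's theorem we may take it to be constant near $\partial V$. The flexible cobordisms at its two ends are then formally homotopic, and (H2) applies again.
\end{proof}

\subsection{Handle moves}

A \emph{presentation} is a Weinstein structure with nondegenerate zeros in which no trajectory from an index $n$ zero ends at another zero or on $\Gamma$. This is a generic condition. The domain then consists of a subcritical part $W$ and $n$-handles attached to $Y=\partial W$. Let $\Lambda\subset Y$ be the union of the attaching spheres and the backward image of $\Gamma$. We denote the presentation by $(W,\Lambda)$. A \emph{strand} is an attaching sphere or an $m$-cell of $\Gamma$.

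The next proposition is the usual Cerf theory of Weinstein structures; compare \cite{CE,CM}. We include the argument because we need a particular normal form.

\begin{proposition}\label{prop:moves}
A Weinstein homotopy between presentations can be replaced by a finite sequence of the following moves and their inverses. An $n$-handle is removed when the corresponding zero dies.
\begin{enumerate}
\item[(M1)] \emph{Isotopy.} A Weinstein homotopy of $W$, with a contact isotopy of $\Lambda$.
\item[(M2)] \emph{Slide.} One $n$-handle is attached to $W$, and the rest $\Lambda^t$ of $\Lambda$ moves by contact isotopy in the new boundary, for $t$ near $0$. The handle contains a region
\[
\{|v|\le1,\ |q|\le2\},\qquad v=(v_0,v'),\ q=(q_0,q')\in\R\times\R^m,
\]
with Liouville form a positive constant times $2v\,dq+q\,dv$. The trajectories through $\Lambda^t$ meet the face $\{|v|=1\}$ exactly in $\{v=(1,0),\ q_0=t\}$, and this disk belongs to a strand.
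\item[(M3)] \emph{Birth.} An $(n-1)$-handle and an $n$-handle are added. The new attaching sphere meets the belt sphere of the $(n-1)$-handle once, transversely, and $\Lambda$ misses that belt sphere.
\end{enumerate}
\end{proposition}

\begin{proof}
Make the homotopy generic. Trajectories from a zero of index $i$ to a zero of index $j$, or to a $(j-1)$-cell of $\Gamma$, have expected dimension $j-i-1$. So away from finitely many times we see (M1). At an exceptional time, either one trajectory runs from an index $n$ zero to another such zero or to an $m$-cell, or a pair of zeros of indices $n-1,n$ is born or dies.

In the first case, attach the lower handle first and make it standard near its zero. By Gray's theorem and isotopy extension we may keep $W$ and this handle fixed, at the cost of moves (M1). The family $\Lambda^t$ crosses the belt sphere transversely at $t=0$. After a rotation, it does so at $v=(1,0)$. On the transversal $\{v_0=1\}$ the contact form is $du-y\,dx$, where
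\[
x=q',\qquad y=-v',\qquad u=2q_0+v'\cdot q'.
\]
The belt sphere is $\{x=0,u=0\}$. By transversality, $\Lambda^t$ is locally a $1$-jet $j^1g_t$, with $g_0(0)=0$, $dg_0(0)=0$ and $\partial_tg_t(0)\ne0$. Cut off the contact Hamiltonian $g_t(0)-g_t(x)$ near the crossing point. It vanishes on the belt sphere, so its flow preserves that sphere and changes the presentations at $t\ne0$ by (M1). Its time one map takes $\Lambda^t$ locally to $\{y=0,u=g_t(0)\}$. Rescaling $q$ and reparametrizing $t$ gives (M2).

In the second case, suppose a birth occurs at $t=0$. By the dimension count, it occurs in a cobordism $E_t$ lying above $W$ and below the other $n$-handles. The stable manifold of the embryonic zero meets $Y$ in a Legendrian disk. At a small time $t_-<0$, flow $\Lambda$ down to $Y$ and perturb it off this disk. Held fixed in $Y$, it flows up through $E_t$ for all $t\in[t_-,t_+]$, for some $t_+>0$. This is (M3). At time $t_+$ the result is contact isotopic in $\partial_+E_{t_+}$ to the original $\Lambda$, and a generic such isotopy is a sequence of moves (M1) and (M2).
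\end{proof}

\section{A local model for $P$-flexibilization}\label{sec:model}

\subsection{A cancelling pair of handles}

Let $J=J^1\R^m$ have coordinates $(x,y,u)$ and contact form $\alpha=du-y\,dx$. Consider the \emph{layer} $[\frac12,1]\times J$ with Liouville form $r\alpha$. Put
\[
G=\{|x|<1\}\setminus\{y=0,\ u\ne0\},\qquad
\Pi=\{y=0\}\cup\{|x|\ge4\}.
\]

\begin{lemma}\label{lem:model}
There are constants $0<a<1$ and $b>4$, and a function $H$ supported in the interior of $[\frac12,1]\times Q$, where $Q=\{|x|,|y|,|u|\le b\}$, with the following properties.
\begin{enumerate}
\item The family $r\alpha+t\,dH$, $t\in[0,1]$, is a Weinstein homotopy consisting of the birth of two zeros $e$ and $s$, of indices $n-1$ and $n$. The remaining statements concern $t=1$.
\item The co-core $L$ of $s$ is a disk with boundary $\{1\}\times O\subset\{1\}\times Q$, and
\[
O\cap\{|x|\le4\}=\{|x|\le4,\ y=0,\ u=\pm a\}.
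\]
Over $\{|x|<4\}$, the belt sphere of $e$ is an open subset of $\{y=0\}$ containing the origin.
\item No trajectory entering through $\{\frac12\}\times\Pi$ converges to $e$ or exits through $\{1\}\times G$.
\item For some $r_1$, the disk $L$ meets $[\frac12,1]\times G$ exactly in the set $\{r=r_1,\,|x|<1,\,y=0,\,u=0\}$. Near this set, $L=\{r=r_1,\,y=0\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Use the coordinates $r$, $z=u-2x\cdot y$, and $w=(\xi,\eta)=(r^2x,y/r)$. Then
\[
r\alpha=r\,dz+2\xi\,d\eta+\eta\,d\xi.
\]

Choose $k(r)\ge0$, compactly supported in $(\frac12,1)$, such that $k/r$ has a single critical point where it is positive, a nondegenerate maximum with value slightly greater than $1$. We have $k'>0$ at that point. So if the value is close enough to $1$, then $k'>0$ on the interval $[r_1,r_2]=\{k\ge r\}$. Choose an odd function $\theta(z)$ with $\theta'\le1$ which equals $z$ near $0$, is positive on $(0,1)$, and vanishes on $[1,\infty)$. Set
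\[
H=-k(r)\theta(z)\rho(w).
\]
Here $\rho$ is compactly supported, equals $1$ near $\{|\xi|,|\eta|\le4\}$, and varies so slowly that $|\nabla_wH|\le\frac12$. Choose $b$ large enough for the support condition. The Liouville flow of $r\alpha+t\,dH$ is
\[
\dot r=r-tk\theta'\rho,\qquad \dot z=tk'\theta\rho,\qquad
\dot\xi=2\xi+tH_\eta,\qquad \dot\eta=-\eta-tH_\xi .
\]
Two estimates follow.
\begin{enumerate}
\item[(a)] The derivative of $|\xi|^2-|\eta|^2$ is at least $2|w|^2-2|w||\nabla_wH|\ge|w|^2$.
\item[(b)] The derivative of $|\xi|^2$ is at least $4|\xi|^2-|\xi|$. So $|\xi|$ strictly increases wherever $|\xi|\ge1$.
\end{enumerate}

Where $\rho=1$, the flow is the product of a linear flow in $w$ and a planar flow in $(r,z)$. The planar flow preserves the axis $\{z=0\}$ and is symmetric about it. At a planar zero we have $\theta'>0$ and $k\ge r$. Hence $k'>0$, so $\theta=0$, so $z=0$. The zeros are therefore those of $\nu_t=r-tk$ on the axis, and near them $|z|$ increases off the axis. It follows that no trajectory off the axis converges to a zero in forward time. There is no closed orbit, since it would enclose a zero and so cross the axis. There is no cycle of connecting orbits, since these all lie on the axis. By the Poincar\'e--Bendixson theorem, every planar trajectory off the axis exits through $r=1$.

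By (a), a trajectory of the full flow which is defined for all time lies in $\{w=0\}$. So it lies in the segment $[r_1,r_2]\times\{z=0,w=0\}$. Near this segment,
\[
\Phi_t=\int\nu_t\,dr+z^2+|\xi|^2-|\eta|^2
\]
is Lyapunov. It undergoes a single birth. At $t=1$ it has a critical point $s$ of index $n$ at $r_1$ and a critical point $e$ of index $n-1$ at $r_2$. Lemma~\ref{lem:lyapunov} gives (1).

Let $\gamma$ be the unstable curve of the planar saddle $(r_1,0)$. Near the saddle it is $\{r=r_1\}$. It meets the axis nowhere else, and it ends at two points $(1,\pm a)$. A trajectory leaving $s$ or $e$ stays in $\{\eta=0\}$ and follows the product flow until $|\xi|$ exceeds $4$. By (b) it never returns to $\{|\xi|\le4\}$. Thus
\[
L\cap\{|\xi|\le4\}=\gamma\times\{|\xi|\le4,\ \eta=0\}.
\]
The same holds for $e$, with $\gamma$ replaced by the open unstable set of the planar source, which contains $(1,0)$. Since $z=u$ on $\{\eta=0\}$, and $\xi=x$ at $r=1$, this proves (2) and (4).

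For (3), a trajectory that ever has $|\xi|\ge1$ cannot converge to $e$ or exit through $G$, by (b). This covers the trajectories entering with $|x|\ge4$. Any other trajectory entering through $\Pi$ stays in $\{\eta=0,|\xi|<1\}$ and follows the product flow. If $z=0$ it converges to $s$. Otherwise it exits with $y=0$ and $u\ne0$.
\end{proof}

\subsection{Stacks of rings}

Fix a presentation $(W,\Lambda)$ of $X$. A \emph{ring} is a contact embedding $\iota\colon Q\to Y$. Its \emph{box} is $\iota(Q)$ and its \emph{belt} is $\iota(O)$. It lifts to an embedding of $[\frac12,1]\times Q$ into the symplectization of $Y$, at any height we like, which preserves the Liouville forms up to a constant factor. We insert the ring by performing the homotopy of Lemma~\ref{lem:model} there, in a long collar of $Y$.

The \emph{shadow} of a set $A\subset Y$ consists of the points just below the ring whose trajectories converge to $e$ or arrive in $A$ just above the ring. It agrees with $A$ outside the box.

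A \emph{stack} is a sequence of rings $\iota_1,\dots,\iota_l$, inserted from top to bottom. Put $A_0=\Lambda$, and let $A_i$ be the shadow of $A_{i-1}$ under $\iota_i$. The stack is \emph{admissible} if the belt of $\iota_i$ misses $A_{i-1}$ for every $i$. This says exactly that the zeros $s_1,\dots,s_l$ form a marking. So an admissible stack defines a pair $(X,V)$, and we have two rules.
\begin{enumerate}
\item[(S1)] An isotopy through admissible stacks gives a homotopy of pairs. So does interchanging adjacent rings with disjoint boxes.
\item[(S2)] A ring whose box misses $\Lambda$ and all other boxes can be deleted without changing the $\approx$-class of the pair.
\end{enumerate}
For (S2), add the zero $e$ of that ring to the marking, which removes a subcritical handle from $V$. Then undo the birth outside the new subdomain.

\subsection{Patterns}

\begin{definition}
A \emph{pattern} is a smooth function $f$ on $\Delta=\{|x|\le b\}\subset\R^m$ such that $|df|>b$ for $|x|\ge1$, and $f=0$ at every critical point.
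\end{definition}

Fix a pattern $f$ and put $S_c=j^1(f+c)$. The condition on critical values gives
\begin{equation}\label{eq:disjoint}
j^1(\sigma f+c)\cap j^1(\sigma'f+c')=\emptyset
\qquad\text{for all }\sigma,\sigma'\in\R\text{ and }c\ne c'.
\end{equation}
For $c\in\R$ and $\delta,\epsilon\in(0,1]$, define contact embeddings
\begin{align*}
\kappa_{c,\delta}(x,y,u)&=\bigl(x,\ df+\delta(y-df),\ c+f+\delta(u-f)\bigr),\\
R_{c,\delta,\epsilon}(x,y,u)&=\kappa_{c,\delta}(x,\epsilon y,\epsilon u),\qquad (x,y,u)\in Q.
\end{align*}
The first takes $S_0$ to $S_c$ and contracts toward it. The second is a ring in $J$. Put $c_f=3b+\max|f|$. Fix a set
\[
\Omega=\{x\in\Delta,\ |y-df|\le b',\ |u-f|\le b'\}
\]
with $b'$ so large that $\Omega$ contains the boxes of all $R_{c,\delta,\epsilon}$ with $|c|\le c_f$.

Orient the strands of $\Lambda$, and orient each $S_c$ by $x$. A \emph{chart} is a contact embedding $j\colon\Omega\to Y$ with $j^{-1}(\Lambda)=S_0$. A \emph{double chart} is one with $j^{-1}(\Lambda)=S_0\cup S_c$ for some $0<|c|<a$. In both cases each sheet must map into a strand, preserving orientation. An \emph{$f$-ring} is a ring $j\circ R_{0,1,\epsilon}$, where $j$ is a chart.

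Precomposing with $\kappa_{0,\delta}$ shrinks a chart into any neighborhood of the disk $j(S_0)$. By the disk theorem and the uniqueness of Legendrian neighborhoods, any two $f$-rings on an oriented strand are isotopic through $f$-rings. Since $m\ge2$, the same holds for collections of rings in disjoint charts.

The next lemma is the basis of all our isotopies. Put $\Pi_0=\Pi\cap\{|x|,|y|\le b\}$. By Lemma~\ref{lem:model}(2), the set $\Pi_0$ contains the belt of every ring $R_{c,1,\epsilon}$.

\begin{lemma}\label{lem:shield}
Consider the ring $R=R_{c,\delta,\epsilon}$.
\begin{enumerate}
\item Its belt misses $S_c$. The shadow of $S_c$ lies in $S_c\cup(R(Q)\cap\{|x|<4\})$.
\item If $\delta=1$, the shadow of $S_c$ is disjoint from $\Pi_0$.
\item As $\epsilon\to0$, the box converges to $j^1((1-\delta)f+c)$, uniformly in $\delta$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $R^{-1}(S_c)=Q\cap j^1(f/\epsilon)$, which lies in $G$ because $f$ is a pattern. By Lemma~\ref{lem:model}(2), $O$ misses $G$. By Lemma~\ref{lem:model}(3), the part of the shadow inside the box misses $R(Q\cap\Pi)$. This proves (1), since $R$ preserves $x$.

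If $\delta=1$, then $R(Q\cap\Pi)=R(Q)\cap\Pi$, so the shadow misses $\Pi_0$ inside the box. Outside the box the shadow equals $S_c$. But $S_c\cap\Pi_0$ consists of the points $(x,0,c)$ with $df(x)=0$, and these lie in the box. This proves (2). Part (3) is clear from the formula.
\end{proof}

\begin{definition}\label{def:Xf}
Let $\ff=(f_1,\dots,f_l)$ be a list of patterns. On every strand place one $f_i$-ring for each $i$, all in disjoint charts. This stack is admissible by Lemma~\ref{lem:shield}(1). Let $X_\ff\subset X$ be the resulting subdomain, and put
\[
X\loc\ff=\Fl(X,X_\ff).
\]
\end{definition}

Up to homotopy, the pair $(X,X_\ff)$ depends only on the oriented presentation and the unordered list $\ff$. It is unchanged by (M1).

\subsection{Placing one ring above another}

\begin{lemma}\label{lem:align}
Let $j$ be a double chart with sheets $S_0,S_c$, or a chart, in which case put $c=0$. Consider an admissible stack whose rings lie in pairwise disjoint charts and double charts, one ring in each. Suppose that the ring in $j$ is $j\circ R_{0,1,1}$, and that another ring $\iota$ is an $f$-ring on the strand through $j(S_c)$. For small $\epsilon$, we can use \textup{(S1)} to move $\iota$ to the top of the stack and then to $j\circ R_{c,1,\epsilon}$, keeping the other rings fixed.
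\end{lemma}

\begin{proof}
Move $\iota$ to the top. For small $\delta_0$ the map $j\circ\kappa_{c,\delta_0}$ is a chart, so $j\circ R_{c,\delta_0,\epsilon}$ is an $f$-ring. Slide $\iota$ along its strand to this ring, avoiding the charts other than $j$. The compact set $j(O)$ misses $\Lambda$. So we can keep the moving box close enough to the strand that it misses $j(O)$, and the stack stays admissible.

Now increase $\delta$ from $\delta_0$ to $1$. By Lemma~\ref{lem:shield}(3) and \eqref{eq:disjoint}, for small $\epsilon$ the moving box misses the disks $\{y=0,u=\pm a\}$. It also misses $S_0$ if $c\ne0$. By Lemma~\ref{lem:shield}(1), the moving belt therefore misses $\Lambda$, and the shadow of $\Lambda$ lies in the union of $\Lambda$ and the part of the box over $\{|x|<4\}$. Over that set $O$ consists of the two disks just mentioned. So the shadow misses $j(O)$, and the stack stays admissible.
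\end{proof}

\section{Comparison with the earlier construction}\label{sec:comparison}

\subsection{Rings as Lagrangian disks}

View $T^*D^n$ as the standard ball $B^{2n}$, stopped at the boundary of the equatorial Lagrangian disk $D^n$. Let $L_f\subset T^*D^n$ be the co-core of an $f$-ring on $\partial D^n$.

\begin{lemma}\label{lem:carving}
For a domain $X$ without stop, $X_\ff$ is obtained by carving out, from a neighborhood $T^*D^n$ of each co-core, copies of $L_{f_1},\dots,L_{f_l}$ lying over disjoint balls in $D^n$.
\end{lemma}

\begin{proof}
A $C^1$-small gradient vector field on $D^n$ induces a Weinstein structure on $T^*D^n$. The zero section is invariant and contains all the zeros. A thin flow box of the vector field gives a chart in which to insert a ring. Above the layer of that ring, its co-core misses the zero section. Hence the marking persists, and the co-cores move by isotopy, if we deform the vector field and the flow boxes while keeping the boxes on distinct trajectories.

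The inward radial field gives the rings of Definition~\ref{def:Xf}. Deform it in the interior so that, on each of $l$ disjoint balls, it points radially outward up to a sphere of maxima. The cotangent bundle of each ball is then the sector associated to $(B^{2n},\partial D^n)$. Move the $i$-th flow box into the $i$-th ball.
\end{proof}

To construct patterns, we use the following observation.

\begin{lemma}\label{lem:push}
Let $F\colon\R^m\to\R$ have critical set $C\sqcup C'\subset\{|x|<1\}$. Suppose $C\subset F^{-1}(0)$ is compact with connected complement, and $C'$ is finite. Then there is an isotopy $\psi_t$ with $\psi_0=\mathrm{id}$, supported in $\{|x|<2b\}\setminus C$, such that $NF\circ\psi_1|_\Delta$ is a pattern for all large $N$.
\end{lemma}

\begin{proof}
Choose $\psi_t^{-1}$ to push the points of $C'$ out of $\Delta$, along disjoint arcs in the complement of $C$.
\end{proof}

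\subsection{Torsion in dimension eight and above}

Let $m\ge3$ and $p\ge2$. On a tubular neighborhood $S^1\times D^2\times D^{m-3}$ of a circle $C$ in the unit ball, consider
\begin{equation}\label{eq:cable}
\operatorname{Re}(\bar\zeta_1\zeta_2^{\,p})+|x''|^2,
\qquad(\zeta_1,\zeta_2,x'')\in S^1\times D^2\times D^{m-3}.
\end{equation}
Its critical set is $C$, where it vanishes. Extend it to a function which equals $x_1$ outside a compact subset of the open unit ball and is Morse away from $C$. Lemma~\ref{lem:push} then gives a pattern $f$.

\begin{proposition}\label{prop:torsion}
Up to shift, $L_f$ is isomorphic in $\TW(T^*D^n)$ to the cone of multiplication by $p$ on the cotangent fiber.
\end{proposition}

\begin{proof}
By \cite[\S2.1]{LS}, we have $L_f\cong CF^*(D^n,L_f)\otimes T_0^*D^n$, where $CF^*$ is the unwrapped Floer complex. So it suffices to show that $HF^*(D^n,L_f)$ is $\Z/p$, in a single degree.

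Identify the layer with a subset of $T^*(\R_r\times\R^m_x)$, using the covector $u\,dr+ry\,dx$. There $D^n$ is the cylinder over $S_0$, which is the graph of $d(rf)$. By Lemma~\ref{lem:model}(4), $L_f$ meets $D^n$ exactly in a copy of $C$, and near it $L_f$ is the conormal bundle of $\{r=r_1\}$. The action is constant on $C$. After a small perturbation, all Floer strips therefore have small energy and stay near $C$. So $HF^*(D^n,L_f)$ is the local Floer cohomology along $C$. This depends only on the germs of the two Lagrangians and of their spin structures \cite{Fl,Poz}.

The same germs occur in $T^*S^n$, for the conormal bundle of the equator and the graph of the differential of an extension of $rf$. For that pair, local Floer cohomology is the local Morse cohomology of the restriction to the equator \cite{Oh,Poz}. The spin structures correspond, because in each Lagrangian the identification extends over a contractible neighborhood of $C$, lying over $\{|x|<1\}$.

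Up to shift and duality, we thus obtain the local Morse cohomology of \eqref{eq:cable}. This is $H^*(S^1\times D^2,A)$, where $A$ is the part of the boundary torus on which $\operatorname{Re}(\bar\zeta_1\zeta_2^{\,p})\le0$. The set $A$ is an annulus, and its core $\{\zeta_1=-\zeta_2^{\,p}\}$ winds $p$ times around $S^1$. So the group is $\Z/p$, in degree $2$.
\end{proof}

\subsection{The Abouzaid--Seidel disks}

The disk $D_U$ is the graph of the differential of a function on $D^n$ which is homogeneous of degree two near the boundary. On $S^m$ this function has $0$ as a regular value, and $U$ is its nonnegative locus \cite[\S4.2]{LST}. Some authors use the opposite sign, and the proof below covers both conventions.

\begin{proposition}\label{prop:AS}
For $U$ as in Theorem~\ref{thm:general}, there is a pattern $f$ such that $L_f$ is Lagrangian isotopic to $D_U$ in the stopped domain $T^*D^n$.
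\end{proposition}

\begin{proof}
We construct $f$, and then move the stop while keeping the ring fixed.

\emph{Step 1: the pattern.} Isotope $U$ into $\{|x|<\frac12\}\subset\R^m$ so that, in a half-space $\{x_1\le2\tau\}$ with $\tau>0$ small, it coincides with a round ball about the origin. Let $\varrho$ be the distance to $U$. Let $\beta(\varrho)$ be nondecreasing, equal to $\exp(-1/\varrho)$ near $0$, and equal to $1$ outside a thin collar of $U$. Consider $x_1\beta(\varrho)$, extended by $0$ over $U$.

On $\{x_1\le\tau\}\setminus U$, its $x_1$-derivative is $\beta+\beta'x_1\partial_1\varrho>0$. On $\{x_1\ge\tau\}\setminus U$ and close to $U$, its derivative along $\nabla\varrho$ is at least $\tau\beta'-\beta>0$. So its critical points outside $U$ lie in a compact set on which it is positive. Perturb it near that set to obtain $F$ as in Lemma~\ref{lem:push}, with $C=U$ and $F>0$ on $C'$. We have $F=x_1$ outside the unit ball, and $\{F\le0\}=\{x_1\le0\}\cup U$.

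Choose $N>b+1$ so large that $f=NF\circ\psi_1|_\Delta$ is a pattern and $NF>a$ on $C'$. Since $F\ne0$ on $C'$, we can also require that $j^1(NF\circ\psi_t)$ meets $Q$ only over $\{|x|<1\}$, for all $t$. Put $g=NF-a$ and $\ell=Nx_1-a$.

\emph{Step 2: the stop.} Let $\Sigma\subset J$ be a standard Legendrian unknot whose front has two sheets $u=\phi_\pm(x)$. Arrange that $|d\phi_\pm|\le1$, and that $h=\phi_+-\phi_-$ is a nonincreasing function of the distance to a point of $\{\ell=0\}$. Arrange also that, over $\{|x|\le2b\}$, we have $\phi_-=0$ and $h$ is much larger than all quantities chosen so far. Write $\Sigma(g_-,g_+)$ for the Legendrian with sheets $\phi_\pm+g_\pm$.

Regard $J$ as a Darboux chart in $\partial B^{2n}$. Then $\Sigma(NF\circ\psi_1,Nx_1)$ is a standard unknot, and the inclusion of $Q$ is an $f$-ring on it. Take this unknot as the stop. Each $\Sigma(NF\circ\psi_t,Nx_1)$ misses $O$, since it meets $Q$ only over $\{|x|<1\}$ and $\pm a$ are regular values of $NF$. So we may replace $\psi_1$ by the identity. Translate $u$ by $-a$. The stop is now $\Sigma(g,\ell)$, and the flat disks of $O$ lie at $u=0$ and $u=-2a$.

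\emph{Step 3: shrinking the stop.} Apply to the stop the dilations $(x,y,u)\mapsto(\sigma x,y,\sigma u)$, with $\sigma\in(0,1]$. Its points with $|y|\le b$ lie on the lower sheet, over $\{|x|<\sigma\}$. Those with $y=0$ have $u=-\sigma a$ or $u>0$. So it never meets $O$. For small $\sigma$ it lies in $\{|x|\le1,|u|\le a\}$, where $O$ is the zero section.

The co-core $L$ of a newly born cancelling pair is a Lagrangian unknot \cite[\S4.1]{LST}. So is $D^n\subset B^{2n}$, by the proof of \cite[Proposition 2.3]{EGL}. After an ambient isotopy we may therefore take $L=D^n$, so that $O$ is a standard unknot. By the uniqueness of Legendrian neighborhoods, the link formed by $O$ and the stop is isotopic to the link formed by $\Sigma$ and a small dilate of $\Sigma(g,\ell)$. We can undo the dilation without meeting $\Sigma$, by the same argument with slopes, since $0$ is a regular value of $g$ and $h$ is large over the unit ball.

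\emph{Step 4: making the stop graphical.} We claim that $\Sigma(tg,t\ell)$ misses $\Sigma$ for $0<t\le1$. The two lower sheets are nowhere tangent, because $0$ is a regular value of $g$. The same holds for the upper sheets and $\ell$. A tangency between a lower and an upper sheet cannot occur over the unit ball. Elsewhere $g=\ell$, so it would give $h=\pm t\ell$ and $\partial_1h=\pm tN$, with the same sign. The second equation forces $\pm\ell<0$, and then the first contradicts $h\ge0$. This proves the claim.

For small $t$, the stop is therefore the $1$-jet of $t\hat g+O(t^2)$ in a standard neighborhood $J^1\Sigma$. Here $\hat g$ equals $g$ on the lower sheet and $\ell$ on the upper sheet. The set $\{\hat g\le0\}$ is a regular neighborhood of the union of $U$ and a hemisphere which meets $U$ in a half-ball. So it is isotopic to $U$. Composing $f$ with a reflection if necessary, we may take the identifications of $\Sigma$ with $S^m$ to preserve orientation.

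We have reached the disk $D^n$ with stop $j^1(t\hat g)$. Extend $t\hat g$ to a function on $D^n$ which is homogeneous of degree two near the boundary, and subtract its differential fiberwise. This takes the stop to $\partial D^n$, and takes $D^n$ to $D_U$. For the opposite sign convention use $-f$; the description of $O$ in Lemma~\ref{lem:model}(2) is symmetric under $(y,u)\mapsto(-y,-u)$.
\end{proof}

\section{Homotopy invariance of $P$-flexibilization}\label{sec:invariance}

\subsection{Handle slides}

After a slide, the ring on the lower handle encloses two sheets. The next lemma frees one of them.

\begin{lemma}\label{lem:separate}
In the situation of Lemma~\ref{lem:align}, suppose that $j$ is a double chart. Using \textup{(S1)}, the rings $j\circ R_{0,1,1}$ and $\iota$ can be replaced by $f$-rings on $j(S_0)$ and $j(S_c)$, in disjoint charts inside $j(\Omega)$.
\end{lemma}

\begin{proof}
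We work in $\Omega$. By Lemma~\ref{lem:align}, we may assume that the upper ring is $R_{c,1,\epsilon}$, with $\epsilon$ small and with box disjoint from $S_0$. The lower belt must avoid $S_0$ and the shadow of $S_c$.

Deform the lower ring through $R_{0,1,\epsilon'}$, with $\epsilon'$ decreasing from $1$ to $\epsilon$. Its belt misses $S_0$ by Lemma~\ref{lem:shield}(1). Its belt lies in $\Pi_0$, so it misses the shadow of $S_c$ by Lemma~\ref{lem:shield}(2). Thus the stack stays admissible.

Next deform both rings through $R_{c,\delta,\epsilon}$ and $R_{0,\delta,\epsilon}$, with $\delta$ decreasing from $1$. By Lemma~\ref{lem:shield}(3) and \eqref{eq:disjoint}, if $\epsilon$ was chosen small enough, each box misses the other box and the other sheet throughout. So the stack stays admissible. For small $\delta$, the maps $j\circ\kappa_{c,\delta}$ and $j\circ\kappa_{0,\delta}$ are disjoint charts.
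\end{proof}

\begin{proposition}\label{prop:slide}
For any orientations of the strands, a move \textup{(M2)} changes $(X,X_\ff)$ by a homotopy of pairs.
\end{proposition}

\begin{proof}
Let $K$ be the attaching sphere of the lower handle. In the coordinates of (M2), consider the transversals
\[
T_\pm=\{q_0=\pm1,\ |q'|\le1,\ |v|\le1\}.
\]
The flow identifies them with subsets of $Y$. The contact form on $T_\pm$ is $du-y\,dx$, where
\[
x=q',\qquad y=-v',\qquad u=\pm v_0+v'\cdot q'.
\]
In these coordinates $K$ is the zero section. A point $(v,q)\in T_\pm$ with $v\ne0$ flows up to $(v/|v|,\,|v|^{1/2}q)$. So it flows to $\Lambda^t$ exactly when $v'=0$, $v_0>0$ and $\pm\sqrt{v_0}=t$. Hence the backward flow of $\Lambda^t$ misses $T_\pm$ when $\pm t\le0$, and meets it in the single sheet $\{y=0,u=\pm t^2\}$ when $\pm t>0$.

After a reflection, the coordinates $q'$ orient the moving strand positively. They induce opposite orientations on the sphere $K$ in $T_+$ and in $T_-$. Fix the sign for which they orient $K$ positively.

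For each pattern $f$ in $\ff$, embed its set $\Omega$ in $T_\pm$ by subtracting $j^1f$, rescaling linearly, and translating in $x$. Do this so that the images are disjoint. Each embedding $j$ is a chart for $\pm t<0$. For small $\pm t>0$ it is a double chart, with $c$ proportional to $t^2$.

Insert the rings $j\circ R_{0,1,1}$ below the handle. Their belts miss $K$, and for all small $t$ they miss the backward flow of $\Lambda^t$, since $O\cap S_c=\emptyset$ for $|c|<a$. Insert the rings for the other strands above the handle, moving with $\Lambda^t$, with boxes that miss the trajectories through the model region. The zeros $s$ of all the rings then form a marking for all small $t$, including $t=0$. This gives a homotopy of pairs.

At either end, the rings above the handle can be lowered to $Y$. At the end with $\pm t<0$ we get the stack of Definition~\ref{def:Xf}. At the other end we get it after applying Lemma~\ref{lem:separate} once for each pattern.
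\end{proof}

\subsection{Births and orientations}

\begin{proposition}\label{prop:birth}
For either orientation of the new strand, a move \textup{(M3)} preserves the $\approx$-class of $(X,X_\ff)$.
\end{proposition}

\begin{proof}
Let $X'$ be the new presentation. Let $e_*$ and $k_*$ be the new zeros, of indices $n-1$ and $n$, and let $K$ be the new attaching sphere. Choose all boxes disjoint from the belt sphere of $e_*$.

No trajectory from $e_*$, from $k_*$, or from a zero of a ring on $K$ ends at any zero outside this collection, or on $\Gamma$. Adding these zeros to the marking therefore exhibits $X_\ff$ as a subdomain of $X'_\ff$. The cobordism between them contains $e_*$, $k_*$ and the zeros $e$ of the rings on $K$. There is no trajectory from $e_*$ to the latter zeros, and there is a single transverse trajectory from $e_*$ to $k_*$. So we can put $e_*$ and $k_*$ on top and cancel them. The cobordism becomes subcritical, and hence $(X',X'_\ff)\approx(X',X_\ff)$.

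In the pair $(X',X_\ff)$, undo the rings on $K$ and then cancel $e_*$ with $k_*$. Both steps take place outside $X_\ff$, and they give the pair $(X,X_\ff)$.
\end{proof}

\begin{theorem}\label{thm:invariance}
The $\approx$-class of $(X,X_\ff)$ and the Weinstein homotopy type of $X\loc\ff$ depend only on $\ff$ and the Weinstein homotopy type of $X$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:completion}(3) it suffices to treat the pair. By Propositions~\ref{prop:moves}, \ref{prop:slide} and \ref{prop:birth}, its class is preserved along any Weinstein homotopy, if orientations are carried along and new handles are oriented arbitrarily. It remains to show that the orientation of an attaching sphere $K$ does not matter.

There is a Weinstein homotopy in which the handle of $K$ dies. To construct it, insert a ring on $K$ for the pattern $b|x|^2$, without marking anything. By Lemma~\ref{lem:model}(2), $K$ meets the belt sphere of the new zero $e$ once, transversely. Cancel $e$ against the handle of $K$. Following this homotopy, both orientations of $K$ lead to the same oriented presentation. So they give the same class.
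\end{proof}

\section{Idempotency of $P$-flexibilization}\label{sec:idempotency}

\subsection{A second ring can be removed}

\begin{theorem}\label{thm:idempotent}
If a pattern $f$ occurs in $\ff$, then $(X,X_{\ff,f})\approx(X,X_\ff)$. Hence $X\loc{\ff,f}\simeq X\loc\ff$.
\end{theorem}

\begin{proof}
We treat one strand at a time. It carries two $f$-rings. By Lemma~\ref{lem:align} with $c=0$, we can place them in a single chart, as an upper ring $R_{0,1,\epsilon}$ and a lower ring $R_{0,1,1}$.

By Lemma~\ref{lem:shield}(2), the shadow of $S_0$ under the upper ring is disjoint from $\Pi_0$. Translate the lower ring through $R_{c,1,1}$, for $0\le c\le c_f$. Its belt stays in $\Pi_0$, so the stack stays admissible. At $c=c_f$ its box lies in $\{u\ge2b+\max|f|\}$, so it misses $S_0$ and the upper box. Delete it by (S2). The ring that remains is an $f$-ring. The second statement follows from Lemma~\ref{lem:completion}(3).
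\end{proof}

\subsection{Iteration and subdomains}

The boxes in Definition~\ref{def:Xf} are disjoint, so the resulting structure on $X$ is again a presentation. Write it as $(W',\Lambda'\sqcup M)$, where $M$ consists of the attaching spheres of the marked zeros. By (H1) we have presentations
\begin{equation}\label{eq:presentations}
X_\ff=(W',\Lambda'),\qquad X\loc\ff=(W',\Lambda'\sqcup M^{loose}).
\end{equation}
Here each component of $M$ is made loose inside a small ball, and these balls miss each other and all other strands. Outside the boxes, the flow identifies $(\partial W',\Lambda')$ with $(Y,\Lambda)$. If we place the rings of a second list $\fg$ there, we obtain
\begin{equation}\label{eq:iterate}
(X_\ff)_\fg=X_{\ff,\fg}.
\end{equation}

\begin{proposition}\label{prop:compose}
$X\loc\ff\loc\fg\simeq X\loc{\ff,\fg}$.
\end{proposition}

\begin{proof}
Put $Z=X\loc\ff$. By Theorem~\ref{thm:invariance} we may compute $Z\loc\fg$ from the presentation \eqref{eq:presentations}. Choose all the $\fg$-boxes disjoint from the small balls. Then $Z_\fg$ is obtained from $X_{\ff,\fg}$ by attaching the $(n-1)$-handles of the rings on $M^{loose}$, followed by the handles along $M^{loose}$. The loose charts are untouched, so this cobordism is flexible. By Lemma~\ref{lem:completion}(1) and (2),
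\[
Z\loc\fg=\Fl(Z,Z_\fg)\simeq\Fl(Z,X_{\ff,\fg})\simeq\Fl(X,X_{\ff,\fg}).\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:monotone}
For domains without stops, $V\le X$ implies $V\loc\ff\le X\loc\ff$.
\end{proposition}

\begin{proof}
By Theorem~\ref{thm:invariance}, we may use a presentation of $X$ in which $V$ is a sublevel set. The unstable manifolds of the zeros outside $V$ form a closed set, which misses the attaching spheres of the $n$-handles of $V$. Choose the boxes on those spheres disjoint from this set, and choose the balls in \eqref{eq:presentations} small.

In $X\loc\ff$, mark the zeros outside $V$ together with the zeros of the rings on their handles. By our choices, no trajectory leads from a marked zero to an unmarked one. The resulting subdomain consists of the handles of $V$ and of their rings, with the $n$-handles of the rings made loose. This is $V\loc\ff$.
\end{proof}

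\subsection{Proofs of the main theorems}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For each prime $p$, fix a pattern $f_p$ such that $L_{f_p}$ represents a shift of the cone of $p$ on the cotangent fiber. Proposition~\ref{prop:torsion} provides one for every $n\ge4$.

For $n\ge5$ we may instead apply Proposition~\ref{prop:AS} to a regular neighborhood $U\subset S^m$ of a two-dimensional $p$-Moore space. Its complement is connected by Alexander duality, since $H^{m-1}(U)=0$. Then $L_{f_p}$ is isotopic to $D_p$, which represents the required object by \cite{LS}.

Put $\ff=(f_p)_{p\in P}$ and $X_P=X\loc\ff$. This is a structure on the same manifold as $X$, in the same almost symplectic class. With the second choice of patterns, Lemma~\ref{lem:carving} identifies $X_\ff$ with $X[P^{-1}]$, so $X_P$ is the domain of \cite{LS}.

Property (P1) is Theorem~\ref{thm:invariance}. For (P3), concatenate the two lists by Proposition~\ref{prop:compose}, and delete the repeated patterns by Theorem~\ref{thm:idempotent}.

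Property (P2) follows as in \cite{LS}. By (H3), $X_P$ is a subdomain of $X$. By \cite{GPS}, the category of a subdomain is the quotient of the ambient category by the co-cores of the complementary cobordism. By Lemma~\ref{lem:carving}, $\TW(X_\ff)$ is therefore the quotient of $\TW(X)$ by the cones of the primes $p\in P$ on the co-cores of $X$. These co-cores generate \cite{GPS}, so the quotient is $\TW(X)[1/P]$. Finally, the co-cores of the flexible handles in $X_P\setminus X_\ff$ are zero objects \cite{LS}, so $\TW(X_P)\simeq\TW(X_\ff)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:universal}]
The first statement is Proposition~\ref{prop:monotone}. If $V$ is $P$-flexible and $V\le X$, it gives $V\simeq V_P\le X_P$. The converse holds because $X_P\le X$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
By Proposition~\ref{prop:AS} and Lemma~\ref{lem:carving}, there is a pattern $f$ with $X_U=X_f$ and $X\loc U=X\loc f$. Invariance is Theorem~\ref{thm:invariance}. Idempotency follows from Theorem~\ref{thm:idempotent}, together with Proposition~\ref{prop:compose} for $X\loc U$ and with \eqref{eq:iterate} for $X_U$.
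\end{proof}

\end{document}
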